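\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\sma}{\wedge}
\newcommand{\mm}{/\!\!/}
\newcommand{\tmf}{\mathit{tmf}}

\title{A short proof that $A_1$ has $v_2$-periodicity $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Egger and Mahowald showed that the minimal $v_2$-self-map of
$A_1$ has periodicity $32$. We deduce this by hand, for all four models at
once, from standard facts about $\tmf$.
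\end{abstract}

\maketitle

\begin{center}
Keywords: $v_2$-self-maps, Adams spectral sequence, topological modular forms
\end{center}

\begin{conv}
Spectra are $2$-local and cohomology has $\Ft$ coefficients. Modules are
graded, bounded below and of finite type.
\end{conv}

\section{Introduction}

A finite spectrum $X$ has type $n$ if $K(n)$ is the first Morava $K$-theory
that does not vanish on it. By the periodicity theorem of Hopkins and Smith
\cite{HS}, a spectrum of type $n\geq1$ has a \emph{$v_n$-self-map}, that is, a
$K(n)$-equivalence $\Sigma^dX\to X$ with $d>0$. Such a map has
\emph{periodicity} $m$ if its Hurewicz image in the connective Morava
$K$-theory $k(n)_*(X\sma DX)$ is $v_n^m$. The least possible periodicity is
known for few spectra. For $M(1,4)$, the cofiber of the Adams self-map of the
Moore spectrum, Behrens, Hill, Hopkins and Mahowald \cite{BHHM} found it to be
$32$.

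Let $A$ be the Steenrod algebra and $A(n)$ the subalgebra generated by
$Sq^1,\dots,Sq^{2^n}$. Davis and Mahowald \cite{DM81} constructed finite
spectra of type $2$ whose cohomology is free over $A(1)$ on one generator of
degree $0$. There are four homotopy types, called the models of $A_1$. We give
a new proof of the following theorem of Bhattacharya, Egger and Mahowald
\cite{BEM}.

\begin{main}
For each model of $A_1$ there is a $v_2$-self-map
\[ v:\Sigma^{192}A_1\to A_1 \]
of periodicity $32$, and it is minimal: the degree of every $v_2$-self-map of
$A_1$ is divisible by $192$.
\end{main}

The proof in \cite{BEM} (we refer to the arXiv text) uses Bruner's Ext
software to lift $v_2^8$ to the Adams $E_2$ page of $A_1\sma DA_1$ and to list
the possible targets of a differential on $v_2^{32}$. These are then
eliminated model by model, with the help of an auxiliary differential that
kills $g^6$. Our proof makes no machine computation, does not distinguish the
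models, and needs no auxiliary differential. Its main point is that \emph{the
differential which obstructs $v_2^{16}$ removes every obstruction to
$v_2^{32}$}: each possible target is a multiple of $d_3(v_2^{16})$.

\begin{notn}
Fix a model of $A_1$ and put
\[ M=H^*(A_1),\qquad M'=H^*(DA_1),\qquad R=M\otimes M'=H^*(A_1\sma DA_1). \]
Both $M$ and $M'$ are free of rank one over $A(1)$. They lie in degrees
$0,\dots,6$ and $-6,\dots,0$ respectively. For a sub-Hopf algebra
$T\subset A$ we abbreviate $\Ext_T^{s,t}(N,\Ft)$ to $\Ext_T^{s,t}(N)$.
Bidegrees are always written $(s,t)$.

Let $P=Sq(0,2)=[Sq^2,Sq^4]$. We use the sub-Hopf algebras
\[ C=E(Q_1,P)\ \subset\ \Lambda=E(Q_1,P,Q_2)\ \subset\ B\ \subset\ A(2), \]
where $E(-)$ is an exterior algebra and $B$ is dual to
$\Ft[\xi_1,\xi_2,\xi_3]/(\xi_1^4,\xi_2^4,\xi_3^2)$. Recall that the $Q_i$ are
primitive, that $[Sq^1,P]=Q_2$, and that
\begin{equation}\label{eq:coprod}
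\Delta P=P\otimes1+Q_1\otimes Q_1+1\otimes P .
\end{equation}
\end{notn}

\subsection{Outline}
In Section~\ref{sec:ext} we show that $\Ext_B(M)$ is a polynomial ring on two
generators, and we read off from it what we need about $\Ext_{A(2)}(M)$.
Section~\ref{sec:lower} proves minimality. In Section~\ref{sec:lift} we lift
$v_2^8$ to a class $x\in\Ext_A(R)$ and identify $y=d_3(x^2)$. The obstruction
groups vanish because they embed in Ext groups over the four-dimensional
algebra $C$. In Section~\ref{sec:exist} we show that all classes in stem $191$
and filtration at least $36$ are divisible by $y$, and conclude that $x^4$ is a
permanent cycle.

The plan of lifting $v_2^8$ and taking its fourth power is that of \cite{BHHM}
and \cite{BEM}. The algebraic $\tmf$ resolution and the use of centrality in
Proposition~\ref{prop:diff} come from \cite{BHHM}. The groups $\Ext_{A(2)}(M)$
are computed by other methods in \cite{BEM} and by Pham \cite{Ph1}. Closest to
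Section~\ref{sec:exist} is Pham's study \cite{Ph2} of divisibility by $g$ near
the vanishing line of $\Ext_A(M)$; that paper takes the lift of $v_2^8$ and
the self-map from \cite{BEM}. Restricting to $B$ amounts to passing to
$A_1\sma C\nu$, a spectrum used by Bhattacharya and Egger \cite{BE}. The use of
$A(2)\mm A(1)$ goes back to \cite{DM82}, and restriction to small sub-Hopf
algebras is a classical device (see \cite{Zac}). Apart from the existence of
$A_1$, no result about it is quoted from these papers.

\subsection{Use of known results}
Besides standard homological algebra and the multiplicative structure of the
Adams spectral sequence, we use four facts about $S^0$ and $\tmf$. Elements
are named as in \cite{BR}.

\begin{enumerate}
\item[(F1)] The ring $\Ext_{A(2)}(\Ft)$ has elements $h_2$, $\alpha$, $\beta$,
$g$, $\gamma$, $w_2$ of bidegrees $(1,4)$, $(3,15)$, $(3,18)$, $(4,24)$,
$(5,30)$, $(8,56)$, which satisfy
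\[ h_2^3=0,\qquad h_2g=0,\qquad \beta\gamma=g^2 \]
\cite{SI,BR}. The classes $g$ and $w_2$ are May's $b_{2,1}^2$ and $b_{3,0}^4$.
They restrict to $h_{2,1}^4$ and $h_{3,0}^8$ in
$\Ext_\Lambda(\Ft)=\Ft[h_{2,0},h_{2,1},h_{3,0}]$.

\item[(F2)] The classes $\alpha\beta g$ and $\beta g^4$ are the restrictions of
\[ e_0r\in\Ext_A^{10,57}(\Ft)\qquad\text{and}\qquad
   y:=wgr\in\Ext_A^{19,114}(\Ft) \]
\cite{Tan}, \cite[Chapter~1]{BR}.

\item[(F3)] $H^*(\tmf)=A\mm A(2)$ \cite{Mat}, and the unit of $k(2)$ factors
through $\tmf$, by way of $BP\langle2\rangle$ \cite{LN,AL}.

\item[(F4)] In the Adams spectral sequence of $\tmf$ we have
$d_2(w_2)=\alpha\beta g$ and $d_3(w_2^2)=\beta g^4$ \cite[Chapter~5]{BR}.
\end{enumerate}

By (F3), for finite $X$ the maps $X\to\tmf\sma X\to k(2)\sma X$ induce on
Adams $E_2$ pages the restrictions from $A$ to $A(2)$ to $E(Q_2)$. For $X=A_1$
or $A_1\sma DA_1$ these spectra are bounded below with finite homotopy groups,
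so their Adams spectral sequences converge.

\section{Computation of $\Ext_{A(2)}(M)$ modulo $h_2$}\label{sec:ext}

We begin over $B$, where the answer is as simple as possible.

\begin{lem}\label{lem:B}
We have $\Ext_B(M)\cong\Ft[a,c]$, with $a$ in bidegree $(1,6)$ and $c$ in
bidegree $(1,7)$. The classes $\beta$, $g$ and $w_2$ act as $a^3$, $a^4$ and
$c^8$. The monomials $a^ic^j$ with $j\leq3$ restrict to a basis of $\Ext_C(M)$.
\end{lem}

Thus $\Ext_B^{s,t}(M)$ has at most one nonzero element, namely
\begin{equation}\label{eq:monomial}
a^ic^j\qquad\text{with}\qquad i=7s-t,\quad j=t-6s .
\end{equation}

\begin{proof}
The module $M$ is free over $E(Q_1)$, and $\overline M=M/Q_1M$ has one class in
each of the degrees $0,1,2,3$. Hence $P$ and $Q_2$ act trivially on
$\overline M$. Writing $a=h_{2,1}$ and $b=h_{3,0}$, we get by change of rings
\[ \Ext_\Lambda(M)=\Ft[a,b]\otimes\overline M^*,\qquad
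   \Ext_C(M)=\Ft[a]\otimes\overline M^*, \]
and restriction from $\Lambda$ to $C$ sets $b=0$.

The subalgebra $\Lambda$ is normal in $B$, and $B\mm\Lambda$ is dual to
$\Ft[\xi_1]/(\xi_1^4)$. Being cyclic of dimension four, $\overline M$ is free
over $B\mm\Lambda$. So we may write $\overline M^*=\Ft[\xi]/(\xi^4)$, and the
coaction of $\Ft[\xi_1]/(\xi_1^4)$ on $\Ext_\Lambda(M)=\Ft[a,b,\xi]/(\xi^4)$ is
the ring homomorphism
\[ \xi\mapsto\xi+\xi_1,\qquad a\mapsto a,\qquad b\mapsto b+\xi_1a . \]
The last formula expresses $[Sq^1,P]=Q_2$. The element $c=b+\xi a$ is
primitive, so $\Ext_\Lambda(M)=\Ft[a,c]\otimes\Ft[\xi]/(\xi^4)$ is cofree with
primitives $\Ft[a,c]$. The Cartan--Eilenberg spectral sequence therefore
collapses, and restriction identifies $\Ext_B(M)$ with $\Ft[a,c]$. The monomial
$a^ic^j$ restricts to $a^{i+j}\xi^j$ over $C$, which gives the last assertion.

By (F1), $g$ acts as $a^4$ and $w_2$ acts as $b^8=c^8$. Since
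$\beta\gamma=g^2$, the class $\beta$ acts injectively, and so by
\eqref{eq:monomial} it acts as $a^3$.
\end{proof}

The extension $0\to\Sigma^4\Ft\to A(2)\mm B\to\Ft\to0$ represents $h_2$.
Tensoring it with $M$ gives a long exact sequence of
$\Ext_{A(2)}(\Ft)$-modules
\begin{equation}\label{eq:gysin}
\Ext_{A(2)}^{s-1,t-4}(M)\xrightarrow{h_2}\Ext_{A(2)}^{s,t}(M)
\xrightarrow{\rho}\Ext_B^{s,t}(M)\xrightarrow{\tau}
\Ext_{A(2)}^{s,t-4}(M)\xrightarrow{h_2}\cdots
\end{equation}
in which $\rho$ is restriction. Call a monomial $a^ic^j$ \emph{low} if
$j\equiv0,1,2$ or $3\pmod 8$.

\begin{prop}\label{prop:rho}\
\begin{enumerate}
\item[(a)] Every monomial in the image of $\rho$ is low. The image contains all
low monomials $a^ic^j$ with $i\geq4$, as well as $c^{8n}$, $ac^{8n}$ and
$c^{8n+1}$ for $n\geq0$.
\item[(b)] The map $\rho$ is injective in bidegree $(s,t)$ if $t<7s-7$, if
$(s,t)=(18,119)$, or if $s=8$ and $t\leq54$.
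\end{enumerate}
\end{prop}

\begin{proof}
The operator $\partial=\rho\tau$ on $\Ft[a,c]$ commutes with $a^4$ and $c^8$.
We claim that
\begin{equation}\label{eq:partial}
\partial(a^ic^j)=
\begin{cases}0&\text{if $a^ic^j$ is low,}\\
a^{i+4}c^{j-4}&\text{otherwise.}\end{cases}
\end{equation}
Let $p=a^ic^j$ with $j\leq3$. Then $\partial p=0$ by \eqref{eq:monomial}, so
$\tau p$ is a multiple of $h_2$. As $h_2g=0$, we get $\tau(gp)=0$, so
$gp=\rho z$ for some $z$. As $h_2gz=0$, we have $gz=\tau p'$ for some $p'$, and
then $\partial p'=g^2p=a^{i+8}c^j$. By \eqref{eq:monomial},
$p'=a^{i+4}c^{j+4}$. Cancelling $a^4$ gives $\partial(a^ic^{j+4})=a^{i+4}c^j$,
and multiplying by powers of $c^8$ proves \eqref{eq:partial}.

(a) We have $\im\partial\subset\im\rho\subset\ker\partial$, so by
\eqref{eq:partial} and $w_2$-linearity it remains to show that $\tau$ kills
$1$, $a$ and $c$. Their images lie in bidegrees $(0,-4)$, $(1,2)$ and $(1,3)$.
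These groups vanish, because $M$ is generated in degree $0$ and has no
relations below degree $4$.

(b) Let $z\neq0$ have bidegree $(s,t)$ and satisfy $\rho z=0$. Since $h_2$ is
nilpotent, there is a largest $k\geq0$ with $h_2^kz\neq0$. Then
$h_2^kz=\tau(a^ic^j)$, where
\[ i=7s-t+3k-4,\qquad j=t-6s-2k+4,\qquad i+j=s+k . \]
This monomial is killed by $\partial$, so it is low. It is not in the image of
$\rho$, so $i\leq3$ by (a). This excludes $t<7s-7$. If $(s,t)=(18,119)$, it
forces $k=0$ and $j=15$, and the monomial is not low. If $s=8$ and $t\leq54$,
then $5\leq j\leq10-2k$, so $j\geq8$ and $k\leq1$. The monomial is then $c^8$,
$ac^8$ or $c^9$, all of which are in the image of $\rho$.
\end{proof}

\begin{cor}\label{cor:vanish}
Put $\phi(s)=\min(6s,7s-7)$. The group $\Ext_{A(2)}^{s,t}(M)$ is zero if
$t<\phi(s)$ or $t>7s$. For $t=7s$ the map $\rho$ is injective.
\end{cor}

\begin{proof}
If $t<\phi(s)$, then $\rho$ is injective and its target is zero. The other two
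statements follow from \eqref{eq:gysin} by induction on $s$, since
$\Ext_B^{s,t}(M)=0$ for $t>7s$.
\end{proof}

\section{A $d_3$ differential and the lower bound}\label{sec:lower}

The operation $Q_2$ has degree $7$, so it acts trivially on $M$. The Adams
$E_2$ page of $k(2)\sma A_1$ is therefore $\Ft[v_2]\otimes H_*(A_1)$, and there
is no room for differentials on its generators. Hence $k(2)_*A_1$ is free over
$\Ft[v_2]$ on classes of degrees $0,1,2,3,3,4,5,6$, and its Adams filtration is
the $v_2$-adic filtration. Let $\iota$ be the generator in degree $0$.

Let $\hat c\in\Ext_{A(2)}^{1,7}(M)$ be the class with $\rho\hat c=c$. By
Corollary~\ref{cor:vanish}, stem $5$ vanishes in filtration $3$ and above, so
$\hat c$ detects a class $\epsilon\in\tmf_6A_1$. Since $c=b+\xi a$ restricts to
$v_2\iota$ over $E(Q_2)$, the image of $\epsilon$ in $k(2)_6A_1$ is $v_2\iota$.

\begin{lem}\label{lem:d3}
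For every $n\geq0$, the class $w_2^{4n+2}\hat c$ supports a nonzero $d_3$ in
the Adams spectral sequence of $\tmf\sma A_1$.
\end{lem}

\begin{proof}
By (F4) and the Leibniz rule, this class is a $d_2$-cycle and its $d_3$ is
represented by $\beta g^4w_2^{4n}\hat c$. We must show that the latter is not a
$d_2$-boundary. Its image under $\rho$ is $a^{19}c^{32n+1}\neq0$. The source of
such a $d_2$ would have the bidegree of $a^6c^{32n+12}$, which is not low. By
Proposition~\ref{prop:rho}(a) the source would be a multiple of $h_2$. Its
$d_2$ would then be a multiple of $h_2$, and so would be killed by $\rho$.
\end{proof}

\begin{thm}\label{thm:lower}
If $f:\Sigma^dA_1\to A_1$ is a $v_2$-self-map, then $192$ divides $d$.
\end{thm}

\begin{proof}
The group $K(2)_iA_1$ has dimension $2$ if $3$ divides $i$ and dimension $1$
otherwise, so $3$ divides $d$. Suppose that $64$ does not. After replacing $f$
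by an iterate, we have $d=6m$ with $m=32n+16$.

The class $f_*\epsilon\in\tmf_{6m+6}A_1$ maps to $f_*(v_2\iota)$ in
$k(2)_{6m+6}A_1$. This is nonzero because $f$ is a $K(2)$-equivalence, so it
has Adams filtration at most $m+1$. Hence $f_*\epsilon$ is detected by a
nonzero permanent cycle in stem $6m+6$ and filtration at most $m+1$. By
Corollary~\ref{cor:vanish}, the only nonzero class in this range is
$w_2^{4n+2}\hat c$. This contradicts Lemma~\ref{lem:d3}.
\end{proof}

\begin{rem}
The bottom class of $\Ext_{A(2)}(M)$ would not serve in place of $\hat c$.
According to Pham's tables \cite{Ph2}, its product with $w_2^2$ is a permanent
cycle for two of the four models.
\end{rem}

\section{Lifting the $d_2$ and $d_3$ differentials}\label{sec:lift}

Let $I$ be the kernel of the augmentation $A\mm A(2)\to\Ft$. For each
$A$-module $N$ there is an exact sequence
\begin{equation}\label{eq:les}
\Ext_A^{s-1,t}(I\otimes N)\to\Ext_A^{s,t}(N)\xrightarrow{H}
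\Ext_{A(2)}^{s,t}(N)\to\Ext_A^{s,t}(I\otimes N),
\end{equation}
where $H$ is restriction. We use two vanishing criteria. The first is the
algebraic $\tmf$ resolution, and follows by iterating \eqref{eq:les}. The
second follows by filtering the $A(2)$-module $N'$ by degree.

\begin{enumerate}
\item[(V1)] $\Ext_A^{s,t}(N)=0$ if
$\Ext_{A(2)}^{s-n,t}(I^{\otimes n}\otimes N)=0$ for all $n\geq0$.
\item[(V2)] $\Ext_{A(2)}^{s,t}(N'\otimes N)=0$ if $\Ext_{A(2)}^{s,t-d}(N)=0$
for every degree $d$ in which $N'$ is nonzero.
\end{enumerate}

\begin{notn}\label{notn:cone}
For $z\in\Ext_T^{p,q}(\Ft)$, let $\Ext_T(N;z)$ be Ext from $N$ to the cone of
$z$ in the derived category of $T$-modules, indexed so that
\begin{multline*}
\Ext_T^{s-p,t-q}(N)\xrightarrow{z}\Ext_T^{s,t}(N)\to\Ext_T^{s,t}(N;z)\\
\to\Ext_T^{s+1-p,t-q}(N)\xrightarrow{z}\Ext_T^{s+1,t}(N)
\end{multline*}
is exact. We keep the name $z$ for its restrictions. These groups satisfy
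change of rings and have long exact sequences in $N$. Hence \eqref{eq:gysin}
and (V2) hold for them when $z$ is defined over $A(2)$, and so does (V1) when
$z$ is defined over $A$.
\end{notn}

The quotient $L=I/I^{\geq16}$ has a basis $\ell_d=Sq^d$, for $d=8,12,14,15$,
with
\[ Sq^4\ell_8=\ell_{12},\qquad Sq^2\ell_{12}=\ell_{14},\qquad
   Sq^1\ell_{14}=\ell_{15}. \]
In particular $P\ell_8=\ell_{14}$ and $Q_1\ell_{12}=\ell_{15}$.

\begin{lem}\label{lem:higher}
If $n\geq1$ and $t<\phi(s)+8n+8$, then
$\Ext_{A(2)}^{s,t}(I^{\otimes(n+1)}\otimes R)=0$.
\end{lem}

\begin{proof}
The module $A(2)\mm A(1)$ has one class in each of the degrees
$0$, $4$, $6$, $7$, $10$, $11$, $13$, $17$. Thus $\ell_8$ defines an exact
sequence
\[ 0\to K\to\Sigma^8A(2)\mm A(1)\to L\to0 \]
with $K$ in degrees $\geq18$. Let $N$ be an $A(2)$-module that is free over
$A(1)$. Then $A(2)\mm A(1)\otimes N$ is free over $A(2)$, so for $s\geq1$ the
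group $\Ext_{A(2)}^{s,t}(L\otimes N)$ is a quotient of
$\Ext_{A(2)}^{s-1,t}(K\otimes N)$.

Suppose that $\Ext_{A(2)}^{s,t}(N)=0$ whenever $t<\phi(s)+k$. Apply (V2) to $K$
and to $I^{\geq16}$, using $\phi(s-1)\geq\phi(s)-7$. We find that
$\Ext_{A(2)}^{s,t}(I\otimes N)=0$ whenever $s\geq1$ and $t<\phi(s)+k+11$.

Take first $N=M$ and $k=0$, and then $N=I\otimes M$ and $k=11$. Both times the
conclusion also holds for $s=0$, since $\phi(0)=-7$ and $I$ starts in degree
$8$. Hence $\Ext_{A(2)}^{s,t}(I^{\otimes2}\otimes M)=0$ for $t<\phi(s)+22$.
Finally apply (V2) to $I^{\otimes(n-1)}\otimes M'$, which starts in degree
$8n-14$.
\end{proof}

\begin{lem}\label{lem:C}
If $s\geq1$ and $t\leq6s+8$, then $\Ext_C^{s,t}(L\otimes R)=0$.
\end{lem}

\begin{proof}
Over $C$, the module $L$ is the sum of
$\langle\ell_8,\ell_{14}\rangle\cong\Sigma^8C\mm E(Q_1)$ and
$\langle\ell_{12},\ell_{15}\rangle$. Since $R$ is free over $E(Q_1)$, the first
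summand contributes a free $C$-module to $L\otimes R$. The module
$W=\langle\ell_{12},\ell_{15}\rangle\otimes R$ is free over $E(Q_1)$, so
\[ \Ext_C^{s,t}(W)=\Ext_{E(P)}^{s,t}(W/Q_1W). \]
This is dual to the $P$-homology of $W/Q_1W$ in degree $t-6s$. It therefore
suffices to show that $Q_1P$ is injective on $W$ in degrees $\leq8$.

An element of such a degree is $\ell_{12}\otimes z$ with
$z\in M^{\leq2}\otimes(M')^{\leq-4}$. By \eqref{eq:coprod},
\[ Q_1P(\ell_{12}\otimes z)=\ell_{12}\otimes Q_1Pz+\ell_{15}\otimes Pz . \]
Again by \eqref{eq:coprod}, the part of $Pz$ whose first tensor factor has
degree $3$, $4$ or $5$ is $(Q_1\otimes Q_1)z$. This is nonzero if $z\neq0$,
because $Q_1$ is injective on the lowest three degrees of $A(1)$.
\end{proof}

\begin{prop}\label{prop:H}
The restriction $H:\Ext_A(R)\to\Ext_{A(2)}(R)$ is surjective in bidegrees
$(8,56)$ and $(9,57)$, and injective in bidegrees $(10,57)$ and $(19,114)$.
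\end{prop}

\begin{proof}
By \eqref{eq:les} it suffices to prove that $\Ext_A^{s,t}(I\otimes R)=0$ for
\[ (s,t)=(8,56),\ (9,57),\ (18,114). \]
In each case $\phi(s)=6s$ and $t\leq6s+8$. We use (V1). The terms with $n\geq1$
vanish by Lemma~\ref{lem:higher}, since $\phi(s-n)+8n+8\geq6s+n+8>t$.

For $n=0$, note that $I^{\geq16}\otimes M'$ starts in degree $10$. So
$\Ext_{A(2)}^{s,t}(I^{\geq16}\otimes R)=0$ by (V2) and
Corollary~\ref{cor:vanish}. By Lemma~\ref{lem:C}, it remains to show that
$\Ext_{A(2)}^{s,t}(L\otimes R)$ restricts injectively to $C$.

Let $J$ be the kernel of $A(2)\mm C\to\Ft$. For any $N$ and $t'$ we have an
exact sequence
\begin{multline*}
\Ext_{A(2)}^{s-1,t'}(N)\to\Ext_C^{s-1,t'}(N)\to
\Ext_{A(2)}^{s-1,t'}(J\otimes N)\\
\to\Ext_{A(2)}^{s,t'}(N)\to\Ext_C^{s,t'}(N).
\end{multline*}
Take $N=M$ and $t'\leq t-2$, and use Lemma~\ref{lem:B} and
Proposition~\ref{prop:rho}. The first map is onto, since $i+j=s-1\geq7$ and
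$j\leq3$ imply $i\geq4$. The last map is injective, since $\rho$ is injective
in bidegree $(s,t')$ and a low monomial with $j=t'-6s\leq6$ has $j\leq3$. Hence
$\Ext_{A(2)}^{s-1,t'}(J\otimes M)=0$ for all $t'\leq t-2$.

As $L\otimes M'$ starts in degree $2$, (V2) gives
$\Ext_{A(2)}^{s-1,t}(J\otimes L\otimes R)=0$. The same exact sequence, with
$N=L\otimes R$ and $t'=t$, now gives the required injectivity.
\end{proof}

\begin{lem}\label{lem:w2}
If $t\geq6s+8$, every element of $\Ext_{A(2)}^{s,t}(R)$ is divisible by $w_2$.
\end{lem}

\begin{proof}
The groups $\Ext_B(M;w_2)=\Ft[a,c]/(c^8)$ vanish for $t\geq6s+8$. By
\eqref{eq:gysin} and induction on $s$, so do the groups $\Ext_{A(2)}(M;w_2)$.
Since $M'$ lies in degrees $\leq0$, (V2) gives the same for
$\Ext_{A(2)}(R;w_2)$.
\end{proof}

From now on $E_k$ denotes the Adams spectral sequence of the ring spectrum
$A_1\sma DA_1$, so $E_2=\Ext_A(R)$. This algebra is not commutative, but the
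image of $\Ext_A(\Ft)$ in it is central. Classes keep their names under unit
maps. By Proposition~\ref{prop:H} we may choose $x\in E_2^{8,56}$ with
$H(x)=w_2$.

\begin{prop}\label{prop:diff}
We have $d_2(x)=e_0r$ and $d_2(x^2)=d_2(y)=0$. On the $E_3$ page, $d_3(x^2)=y$
and $d_3(x^4)=0$.
\end{prop}

\begin{proof}
By (F2) and (F4), $H(d_2x)=\alpha\beta g=H(e_0r)$. So $d_2x=e_0r$ by
Proposition~\ref{prop:H}. This class is central, and hence $d_2(x^2)=0$.

Let $y'\in E_2^{19,114}$ be a $d_2$-cycle representing $d_3(x^2)$. By (F2) and
(F4), we have $H(y+y')=d_2(q)$ for some $q\in\Ext_{A(2)}^{17,113}(R)$. By
Lemma~\ref{lem:w2}, $q$ is $w_2$ times a class of bidegree $(9,57)$. By
Proposition~\ref{prop:H}, then, $q=H(xq')$ for some $q'\in E_2^{9,57}$. The
injectivity of $H$ in bidegree $(19,114)$ gives $y=y'+d_2(xq')$. Thus $y$ is a
$d_2$-cycle representing $d_3(x^2)$. Since $y$ is central, $d_3(x^4)=0$.
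\end{proof}

\section{$A_1$ has a self-map of periodicity $32$}\label{sec:exist}

Any further differential on $x^4$ lands in stem $191$ and filtration at least
$36$. We show that this region consists of multiples of $y$. Recall that $y$
acts on $\Ext_B(M)$ as $a^{19}$.

\begin{lem}\label{lem:mody}
The group $\Ext_{A(2)}^{s,t}(M;y)$ is zero if $t\leq7s-23$, and also if $s=36$
and $t\leq233$.
\end{lem}

\begin{proof}
We must show that multiplication by $y$ maps onto $\Ext_{A(2)}^{s,t}(M)$ and is
injective on $\Ext_{A(2)}^{s-18,t-114}(M)$. By Proposition~\ref{prop:rho}(b),
$\rho$ is injective on both groups. This settles the injectivity of $y$.

For surjectivity, let $a^ic^j$ be a low monomial of bidegree $(s,t)$, so that
$i=7s-t\geq19$. We need $a^{i-19}c^j$ to lie in the image of $\rho$. If
$i\geq23$ it does, by Proposition~\ref{prop:rho}(a). Otherwise $i+j=36$ and
$14\leq j\leq17$. As the monomial is low, $a^{i-19}c^j$ is $ac^{16}$ or
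$c^{17}$, and both lie in the image.
\end{proof}

\begin{prop}\label{prop:div}
On $E_2$, multiplication by $y$ maps onto stem $191$ in filtrations $\geq36$,
and is injective on stem $95$ in filtrations $\geq18$.
\end{prop}

\begin{proof}
The statement says that $\Ext_A^{s,t}(R;y)=0$ for $s\geq36$ and $t=191+s$. Note
that $t\leq7s-25$. We use (V1). The term with $n=0$ vanishes by (V2) and
Lemma~\ref{lem:mody}, because $t+6=233$ if $s=36$, and $t+6\leq7s-23$ if
$s\geq37$.

For the other terms, use the exact sequence of $A(2)$-modules
\[ 0\to I^{\geq14}\to I\to\Sigma^8A(2)\mm B\to0 . \]
The groups $\Ext_B(M;y)=\Ft[a,c]/(a^{19})$ vanish in bidegrees $(s',t')$ with
$t'\leq7s'-19$. Together with Lemma~\ref{lem:mody} and (V2), this shows that
\[ \Ext_{A(2)}^{s',t'}(I\otimes M;y)=0\qquad\text{for }t'\leq7s'-11 . \]
For $n\geq1$ the module $I^{\otimes(n-1)}\otimes M'$ starts in degree $8n-14$,
and
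\[ t-(8n-14)\leq7(s-n)-11 . \]
So $\Ext_{A(2)}^{s-n,t}(I^{\otimes n}\otimes R;y)=0$ by (V2).
\end{proof}

\begin{cor}\label{cor:E4}
The $E_4$ page vanishes in stem $191$ in filtrations $\geq36$.
\end{cor}

\begin{proof}
Let $z\in E_2$ lie in stem $191$ and filtration $s\geq36$, with $d_2z=0$ and
$d_3z=0$. We apply Proposition~\ref{prop:div} repeatedly. Write $z=yz'$. Then
$y\,d_2z'=0$, so $d_2z'=0$.

Let $z''\in E_2$ represent $d_3z'$; it lies in stem $95$ and filtration $s-16$.
The class $yz''$ represents $d_3z=0$, so $yz''=d_2u$ for some $u$ in stem $191$
and filtration $s+1$. Write $u=yu'$. Then $y(z''+d_2u')=0$, so $z''=d_2u'$,
which means that $d_3z'=0$. By Proposition~\ref{prop:diff},
\[ d_3(x^2z')=yz'=z . \qedhere \]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:diff} and Corollary~\ref{cor:E4}, $x^4$ is a permanent
cycle. Let $v:\Sigma^{192}A_1\to A_1$ be a map that it represents. On the $E_2$
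page of $k(2)\sma A_1$ the class $x^4$ acts as $v_2^{32}$. Hence the
endomorphism $v_*+v_2^{32}$ of $k(2)_*A_1$ takes values in the multiples of
$v_2^{33}$. For degree reasons it kills the generators of degree less than $6$,
and it sends the generator of degree $6$ to $0$ or $v_2^{33}\iota$.

In the second case we adjust $v$. The cofiber of $S^0\to\tmf$ is $7$-connected,
so the class $\epsilon$ of Section~\ref{sec:lower} lifts to $\pi_6A_1$. Let
$\theta:A_1\to S^6\to A_1$ be the pinch map followed by this lift. Then
$v_*=v_2^{32}(1+\theta_*)$ and $\theta_*^2=0$, and we replace $v$ by
$v\circ(1+\theta)$.

In either case we now have $v_*=v_2^{32}$. As $k(2)_*A_1$ is free,
$k(2)_*(A_1\sma DA_1)$ is its module of endomorphisms. So $v$ is a
$v_2$-self-map of periodicity $32$. It is minimal by Theorem~\ref{thm:lower}.
\end{proof}

\end{document}
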